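\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\clN}{\mathcal N}
\newcommand{\clM}{\mathcal M}
\newcommand{\clH}{\mathcal H}
\newcommand{\clU}{\mathcal U}
\newcommand{\clE}{\mathcal E}
\newcommand{\clL}{\mathcal L}
\newcommand{\BH}{\mathcal B(\mathcal H)}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\log\Delta}
\newcommand{\sflow}{\operatorname{sf}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}

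\begin{document}
\title[Semifinite spectral flow and resonance index]{Spectral flow and resonance index\\ in semifinite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{spectral flow, resonance index, Breuer--Fredholm operator, Brown measure}

\begin{abstract}
Outside the essential spectrum, the spectral flow along a straight line with a relatively compact direction is known to equal the total resonance index. We extend this theorem to all analytic paths of self-adjoint Breuer--Fredholm operators affiliated with a semifinite von Neumann algebra. No compactness, summability or regularity is assumed. The resonance points corresponding to $\lambda+iy$ need no longer be isolated, and they are counted by a measure. We prove the following.

1. For every $\lambda$, the signed count of resonance points converges to the spectral flow as $y\to0$ outside a set of finite logarithmic measure.

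2. No exceptional set of $y$ is needed for $\lambda$ outside a polar set, nor for any $\lambda$ in the algebra of all bounded operators.

3. The ordinary limit can fail on any prescribed bounded polar set of values of $\lambda$.

4. It can fail even for a straight line of bounded operators with invertible end-points in the hyperfinite $\mathrm{II}_1$ factor.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction}
The spectral flow of a path $H_r$ of self-adjoint operators through a real number $\lambda$ is the net amount of spectrum which passes $\lambda$ in the positive direction \cite{APS,RS}. Azamov \cite{Az1,Az2} found a description of it in terms of complex values of the coupling constant. Let $H_s=H_0+sV$, with $V$ relatively compact, and let $\lambda$ lie outside the essential spectrum. The resonance points corresponding to $z$ are the numbers $s\in\C$ for which $H_s-z$ is not invertible. If $z$ moves from $\lambda$ to $\lambda+iy$, $y>0$, then a real resonance point breaks up into $N_+$ points of the upper and $N_-$ points of the lower half-plane. Its resonance index is $N_+-N_-$. The main theorem of \cite{Az2}, proved there in several ways (\S\S5--7), states that for invertible $H_0-\lambda$ and $H_1-\lambda$
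\begin{equation}\label{F: Az}
 \text{spectral flow through }\lambda=\sum_{r\in[0,1]}\bigl(N_+(r)-N_-(r)\bigr).
\end{equation}
The right hand side is the total resonance index.

Other work on the resonance index deals with the essential spectrum and the singular spectral shift function \cite{Az1,AD1,Az3}, or with the Jordan structure of resonance points \cite{AD2}. It keeps a compactness hypothesis on the perturbation. For analytic Fredholm paths, the contribution of a degenerate crossing is also described by partial signatures \cite{EP} and by Krein signatures \cite{KM}. In all these works the resonance points, or crossings, are isolated.

Spectral flow itself exists in much greater generality. Phillips \cite{Ph,BCPRSW} defined it in a semifinite von Neumann algebra, where it is a real number and where $\lambda$ may lie in the continuous spectrum of every $H_r$. Its descriptions as a total Fredholm index, as a winding number \cite{Wa}, as the integral of a one-form \cite{CP} and as a spectral shift \cite{ACDS} are available in that setting. To our knowledge the resonance index has not been considered there.

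In this paper we prove \eqref{F: Az} in that generality. The obvious formulation, with an ordinary limit $y\to0$, turns out to be false. We show in which sense the limit exists for every $\lambda$, and we determine how large the set of $\lambda$ can be at which the ordinary limit fails. Values of $\lambda$ at which the path is not Breuer--Fredholm are not treated.

\subsection{Basic assumption}
\begin{assump}\label{A}\mbox{}
\begin{enumerate}
\item $\clN$ is a von Neumann algebra with a faithful normal semifinite trace $\tau$. On $\BH$ we take the usual trace.
\item For $r$ in a neighbourhood of $[a,b]$, $H_r$ is a self-adjoint operator affiliated with $\clN$, and $r\mapsto(H_r-i)^{-1}$ is real analytic in norm.
\item $\lambda$ belongs to the set $\Lambda$ of real numbers for which all $H_r-\lambda$, $r\in[a,b]$, are $\tau$-Fredholm. That is, for each $r$ some open interval around $\lambda$ has a spectral projection of finite trace.
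\end{enumerate}
\end{assump}

Condition (2) holds for $H_r=H_0+rV$ as soon as $V$ is $H_0$-bounded and all $H_r$ are self-adjoint on the domain of $H_0$. So the setting of \cite{Az2} is a special case. The condition also admits non-linear paths and varying domains. If $\tau(1)<\infty$, then $\Lambda=\R$.

Throughout, $s=r+it$, $dA$ is the area measure, $\nabla^2$ is the Laplacian, and $\C_\pm$ are the open half-planes.

\subsection{Preliminaries}
\subsubsection{Determinants}
Let $\clM$ be a von Neumann algebra with a finite trace $\tau$, not necessarily normalised. The affiliated operators with $\tau(\log^+|T|)<\infty$ form an algebra, on which the Fuglede--Kadison determinant is defined by $\ld(T)=\tau(\log|T|)$. This algebra contains $T^{-1}$ if $\Delta(T)>0$. We use the following facts \cite{FK,Br,HS}.
\begin{enumerate}
\item[(D1)] $\Delta(ST)=\Delta(S)\Delta(T)$ and $\Delta(T^*)=\Delta(T)$. The determinant of a block triangular operator is the product of the determinants of its diagonal blocks.
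\item[(D2)] On $\clM$, $\ld$ is upper semicontinuous in norm, and continuous at invertible elements. If $T(\cdot)$ is holomorphic, then $\ld(T(\cdot))$ is plurisubharmonic or identically $-\infty$, and it is pluriharmonic where $T(\cdot)$ is invertible.
\item[(D3)] For $X\in\clM$ we have $\ld(e^X)=\Re\tau(X)$, and $\tau(X)/\tau(1)$ lies in the convex hull of the spectrum of $X$.
\item[(D4)] The Brown measure $\frac1{2\pi}\nabla_s^2\ld(T-s)$ of $T\in\clM$ has mass $\tau(1)$ and is carried by the spectrum. Its value on an open and closed part of the spectrum is the trace of the Riesz idempotent.
\end{enumerate}

\subsubsection{Spectral flow}
Wahl \cite[\S4]{Wa} extended Phillips' spectral flow to paths of self-adjoint $\tau$-Fredholm operators with norm continuous resolvent. The extension is additive under concatenation, is invariant under homotopies with fixed end-points, and vanishes on paths of invertible operators.

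Put $P(H)=1_{[\lambda,\infty)}(H)$. Let $H+xK$, $x\in[0,1]$, be a segment with bounded $K$, along which $P(H+xK)-P(H)$ is of trace class. Then the spectral flow through $\lambda$ is the index of the pair of end-point projections. By \cite[Theorem 3.1]{CP} it equals
\begin{equation}\label{F: segment}
 \tau\bigl(P(H+K)-P(H)\bigr).
\end{equation}
We write $\sflow(\lambda;r_1,r_2)$ for the spectral flow of $H_r$ from $r_1$ to $r_2$, and put
\[
 \xi(r)=\sflow(\lambda;a,r)-\tfrac12\tau\bigl(1_{\{\lambda\}}(H_r)\bigr).
\]

\subsubsection{Potential theory}
The Riesz measure of a subharmonic function $u$ is $\frac1{2\pi}\nabla^2u$. We use \cite[Theorem 4.1.9]{Ho}:
\begin{enumerate}
\item[(P)] Let $u_n$ be subharmonic on a domain and locally uniformly bounded above. Unless $u_n\to-\infty$ locally uniformly, a subsequence converges in $L^1_{loc}$ to a subharmonic function $v$. Along this subsequence $\limsup u_n\le v$ everywhere, with equality almost everywhere.
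\end{enumerate}
A subset of $\R$ is \emph{polar} if it is a countable union of sets on each of which $\int\log|\lambda-x|\,d\sigma(x)=-\infty$ for some compactly supported finite measure $\sigma$ on $\R$. For a bounded polar set one measure suffices. Polar sets have Hausdorff dimension zero \cite{Ra}.

A set $\clE\subset(0,1)$ has \emph{finite logarithmic measure} if $\int_\clE dy/y<\infty$. We note:
\begin{enumerate}
\item[(L)] If $G\ge0$ and $\int_0^1G(y)\,dy/y<\infty$, then $G(y)\to0$ as $y\to0$ outside a set of finite logarithmic measure.
\end{enumerate}
Indeed, choose $y_k$ with $\int_0^{y_k}G\,dy/y\le4^{-k}$ and remove the sets $\{y<y_k: G(y)>2^{-k}\}$.

\subsection{Description of results}
\subsubsection{Section \ref{S: measure}}
For non-real $z$ near $\lambda$ we define a positive measure $\rho_z$, the \emph{resonance measure}, on a complex neighbourhood $\clU$ of $[a,b]$. In the setting of \cite{Az2} it counts the resonance points with their algebraic multiplicities. For a straight line in a finite algebra it is an image of the Brown measure of $V(H_0-z)^{-1}$. Its restrictions to $\C_\pm$ are denoted by $\rho_z^\pm$.

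A \emph{symmetric test function} is a real $\chi\in C_c^\infty(\clU)$ with $\chi(\bar s)=\chi(s)$. We write $\chi'$ for its derivative along $\R$. The analogue of $N_+-N_-$ is
\[
 I_\chi(z)=\int\chi\,d(\rho_z^+-\rho_z^-).
\]

\subsubsection{Section \ref{S: main}}
The first result needs nothing beyond Assumption \ref{A}.
\begin{thm}[Theorem \ref{T: main}]
For every $\lambda\in\Lambda$ there is a set $\clE$ of finite logarithmic measure such that for all symmetric test functions
\[
 \lim_{y\to0^+,\ y\notin\clE}I_\chi(\lambda+iy)=-\int\chi'(r)\xi(r)\,dr .
\]
\end{thm}
Thus the resonance index is the distributional derivative of the spectral flow.

\subsubsection{Section \ref{S: regular}}
If the end-points are invertible, then $\chi$ can be replaced by the indicator of the rectangle $Q_\delta=\{a\le r\le b,\ |t|\le\delta\}$. This gives the extension of \eqref{F: Az}.
\begin{thm}[Corollary \ref{C: TRI}]
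If $H_a-\lambda$ and $H_b-\lambda$ are invertible, then for all small $\delta>0$ outside a countable set
\begin{equation}\label{F: TRI}
 \sflow(\lambda;a,b)=\lim_{y\to0^+,\ y\notin\clE}\bigl(\rho^+_{\lambda+iy}(Q_\delta)-\rho^-_{\lambda+iy}(Q_\delta)\bigr),
\end{equation}
where $\clE$ has finite logarithmic measure.
\end{thm}
Theorem \ref{T: split} finds the limits of $\rho^+$ and $\rho^-$ separately.
\begin{thm}[Theorem \ref{T: ordinary}]
One can take $\clE=\varnothing$ for all $\lambda\in\Lambda$ outside a polar set. If $\clN=\BH$, one can do so for all $\lambda\in\Lambda$.
\end{thm}

\subsubsection{Sections \ref{S: polar} and \ref{S: example}}
Both kinds of exceptions are necessary.
\begin{thm}[Theorems \ref{T: polar} and \ref{T: example}]
Let $\clN$ be the hyperfinite $\mathrm{II}_1$ factor.
\begin{enumerate}
\item For every bounded polar set $X\subset\R$ there is a straight line $H_0+rV$, with $V$ a projection, for which the ordinary limit of $I_\chi(\lambda+iy)$ fails to exist at every $\lambda\in X$, for suitable $\chi$ supported arbitrarily close to $[a,b]$.
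\item There is a straight line of bounded operators with invertible end-points for which \eqref{F: TRI}, with $\lambda=0$ and $\clE=\varnothing$, is false for all small $\delta$ outside a countable set.
\end{enumerate}
\end{thm}

\section{The resonance measure}\label{S: measure}
\subsection{Local determinants}
Let $B(s)$ be the holomorphic continuation of $(H_r-i)^{-1}$ to a small complex neighbourhood of $[a,b]$, and let
\[
 T(s,z)=1+(i-z)B(s).
\]
For real $s$ this is $(H_s-z)(H_s-i)^{-1}$. We call $s$ a \emph{resonance point} corresponding to $z$ if $T(s,z)$ is not invertible.

Let $r_0\in[a,b]$ and $\lambda_0\in\Lambda$. Choose $\eps>0$ so that $E=1_{(\lambda_0-\eps,\lambda_0+\eps)}(H_{r_0})$ has finite trace, and put $K=2\eps E$. Then $H_{r_0}+K-\lambda_0$ is invertible. Hence there are open discs $D$ and $D'$, centred at $r_0$ and $\lambda_0$, such that $T+KB$ is invertible on a neighbourhood of the closure of $D\times D'$. We call these data a \emph{chart}. In a chart we define
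\[
 \tilde R=B(T+KB)^{-1},\qquad m=E-K\tilde RE\in E\clN E,\qquad u(s,z)=\ld\bigl(m(s,z)\bigr).
\]
For real $s$ we have $\tilde R(s,z)=(H_s+K-z)^{-1}$. The operator
\begin{equation}\label{F: triangular}
 T(T+KB)^{-1}=1-K\tilde R
\end{equation}
is block triangular, with diagonal blocks $m$ and $1-E$. So $m$ is invertible exactly where $T$ is, in particular for real $s$ and non-real $z$. By (D2), $u$ is plurisubharmonic and bounded above on $D\times D'$. Analytic continuation from real arguments gives $m(\bar s,\bar z)=m(s,z)^*$, so
\begin{equation}\label{F: symmetry}
 u(\bar s,z)=u(s,\bar z).
\end{equation}

\begin{lemma}\label{L: charts}
On the intersection of two charts, $u_1=u_2+h$ with $h$ pluriharmonic.
\end{lemma}
\begin{proof}
By \eqref{F: triangular},
\[
 1-K_1\tilde R_1=(1-K_2\tilde R_2)\bigl(1+(K_2-K_1)\tilde R_1\bigr).
\]
The last factor is the invertible operator $(T+K_2B)(T+K_1B)^{-1}$. All three operators have the form $1+FX$, where $F=E_1\vee E_2$ has finite trace. On such operators, compression to $F\clN F$ is multiplicative and preserves invertibility. Now apply (D1) and (D2).
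\end{proof}

\subsection{Definition of the resonance measure}
Given $\lambda_0\in\Lambda$, fix finitely many charts with a common disc $D'$, whose discs $D$ cover $[a,b]$. Let $\clU$ be the union of the discs $D$. In what follows $\lambda$ is any real point of $D'$.

\begin{defn}
For non-real $z\in D'$, the \emph{resonance measure} $\rho_z$ is the measure on $\clU$ which in each chart is the Riesz measure of $u(\cdot,z)$. The number $\lambda$ is \emph{regular} if $u(\cdot,\lambda)\not\equiv-\infty$. In that case $\rho_\lambda$ is defined in the same way.
\end{defn}

By Lemma \ref{L: charts} and connectedness of $\clU$, these notions do not depend on the chart. The measure $\rho_z$ is carried by the resonance points, and $\rho_\lambda$ is symmetric with respect to $\R$. If one of the operators $H_r-\lambda$ is invertible, then $\lambda$ is regular.

\begin{prop}\label{P: identify}
Let $H_r=H_0+rV$, with $V$ $H_0$-bounded and all $H_r$ self-adjoint on the domain of $H_0$. Let $z$ be non-real.
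\begin{enumerate}
\item If $\tau(1)<\infty$, then $\rho_z$ is the Riesz measure of $s\mapsto\ld(1+sV(H_0-z)^{-1})$.
\item If $\clN=\BH$ and $V$ is relatively compact, then $\rho_z$ counts the points $-1/\sigma$, where $\sigma$ runs through the non-zero eigenvalues of $V(H_0-z)^{-1}$ with their algebraic multiplicities.
\end{enumerate}
\end{prop}
\begin{proof}
We have $T(s,z)=(1+sV(H_0-z)^{-1})\cdot(H_0-z)B(s)$, and the second factor is holomorphic and invertible near $[a,b]$. By \eqref{F: triangular}, the functions $m\oplus(1-E)$ and $1+sV(H_0-z)^{-1}$ therefore differ by invertible holomorphic factors. This gives (1). In case (2), $u=\log|\det m|$, and such factors do not change the multiplicities of characteristic values \cite{GS}.
\end{proof}

\section{Resonance index and spectral flow}\label{S: main}
The lemmas of this section refer to a fixed chart.

\subsection{The normal derivative of the local determinant}
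Let $f_y(x)=\frac1\pi\arctan(x/y)$.

\begin{lemma}\label{L: trace class}
Let $A$ be self-adjoint and $\tau$-Fredholm, and let $L=L^*\in\clN$ have a support projection of finite trace. Then $f_y(A+L)-f_y(A)$ is of trace class. As $y\to0^+$ it converges in trace norm to $\frac12(\sign(A+L)-\sign A)$.
\end{lemma}
\begin{proof}
Since $\arctan(x/y)=\int_y^\infty\Re(x-i\eta)^{-1}d\eta$, we have
\begin{equation}\label{F: arctan}
 f_y(A+L)-f_y(A)=\frac1\pi\int_y^\infty\Re\bigl((A+L-i\eta)^{-1}-(A-i\eta)^{-1}\bigr)\,d\eta .
\end{equation}
The integrand has trace norm at most $\tau(|L|)/\eta^2$. If $A$ and $A+L$ are invertible, this trace norm is also bounded near $\eta=0$, and the lemma follows.

Next let $L=2\eps1_{(-\eps,\eps)}(A)$ with small $\eps$. Then the difference is a function of $A$ which is bounded by $1$ and vanishes outside $(-\eps,\eps)$, so dominated convergence applies.

In general, perturb each of $A$ and $A+L$ in this second way. The two resulting operators are invertible, and the first case applies to them.
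\end{proof}

Put
\[
 \theta(r,y)=\tau\bigl(f_y(H_r+K-\lambda)-f_y(H_r-\lambda)\bigr),\qquad r\in D\cap\R .
\]
The next proof expresses this quantity by the logarithm of a Birman--Schwinger operator. This device goes back to M.~G.~Krein; for finite algebras compare \cite{KMS}.

\begin{lemma}\label{L: theta}
We have $0\le\theta\le\tau(E)$ and
\begin{equation}\label{F: CR}
 \partial_tu(r+it,\lambda+iy)\big|_{t=0}=\pi\,\partial_r\theta(r,y).
\end{equation}
There is a constant $c$ such that $\theta(r,y)\to c-\xi(r)$ as $y\to0^+$, for all $r\in D\cap\R$.
\end{lemma}
\begin{proof}
For real $r$, the operator $m(r,z)$ is defined for all $z\in\C_+$. It satisfies $\Im m\le0$ and has the inverse $E+KRE$, where $R=(H_r-z)^{-1}$. Let $\ell=\tau(\log m)$, with the argument taken in $(-\frac32\pi,\frac12\pi)$. By (D3), $\Re\ell=u$ and $-\pi\tau(E)\le\Im\ell\le0$. From $R-\tilde R=RK\tilde R=\tilde RKR$ we get
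\[
 \partial_z\ell=\tau(m^{-1}\partial_zm)=-\tau(KR\tilde R)=\tau(\tilde R-R).
\]
Moreover $\ell(r,\lambda+i\eta)\to0$ as $\eta\to\infty$. Integrating over $\eta\in(y,\infty)$ and comparing with \eqref{F: arctan}, we find $\Im\ell(r,\lambda+iy)=-\pi\theta(r,y)$. This gives the bounds. Since $\ell$ is holomorphic in $s$ near $r$, \eqref{F: CR} is a Cauchy--Riemann equation.

The operator $H_r+K-\lambda$ is invertible, so by Lemma \ref{L: trace class}
\[
 \theta(r,y)\to n(r)+\tfrac12\tau\bigl(1_{\{\lambda\}}(H_r)\bigr),\qquad n(r):=\tau\bigl(P(H_r+K)-P(H_r)\bigr).
\]
Consider the rectangle of operators $H_r+xK$, $r_1\le r\le r_2$, $0\le x\le1$. The side $x=1$ has no spectral flow. By Lemma \ref{L: trace class} and \eqref{F: segment}, the sides $r=r_j$ have spectral flow $n(r_j)$. Homotopy invariance gives $\sflow(\lambda;r_1,r_2)=n(r_1)-n(r_2)$, which proves the last claim.
\end{proof}

\subsection{Green's formula}
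\begin{lemma}\label{L: Green}
Let $\chi$ be a symmetric test function supported in $D$, and let $z=\lambda+iy\in D'$, $y>0$. Then
\[
 I_\chi(z)=\int\chi'(r)\theta(r,y)\,dr+e_\chi(z),
\]
where
\begin{equation}\label{F: remainder}
 2\pi e_\chi(z)=\int_D\sign(t)\,u(s,z)\nabla^2\chi\,dA=\int_{D\cap\C_+}\bigl(u(s,z)-u(s,\bar z)\bigr)\nabla^2\chi\,dA .
\end{equation}
\end{lemma}
\begin{proof}
The function $u(\cdot,z)$ is harmonic near $D\cap\R$, and $\partial_t\chi=0$ on $\R$. Green's formula in the two half-discs therefore reads
\[
 2\pi\int\chi\,d\rho_z^\pm=\int_{D\cap\C_\pm}u\,\nabla^2\chi\,dA\mp\int_\R\chi\,\partial_tu\,dr .
\]
Subtract, insert \eqref{F: CR}, and integrate by parts. The second form of $e_\chi$ follows from \eqref{F: symmetry}.
\end{proof}

\subsection{The remainder}
So far we used subharmonicity in $s$. The remainder is controlled by subharmonicity in $z$. The estimate is of the kind which underlies the Ahlfors--Heins theorem \cite{AH}.

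For a Borel function $0\le f\le1$ on $D$ put
\[
 U_f(z)=\int_Df(s)u(s,z)\,dA(s),\qquad U=U_1 .
\]
By the theorems of Fatou and Fubini, $U_f$ is subharmonic near the closure of $D'$. It is finite for non-real $z$. Let $\nu_f$ and $\nu$ be the Riesz measures of $U_f$ and $U$ on $D'$. They are finite, and $\nu_f\le\nu$ because $U_f+U_{1-f}=U$. On $D'$ we have the Riesz decomposition
\begin{equation}\label{F: Riesz}
 U_f(z)=\int\log|z-\zeta|\,d\nu_f(\zeta)+\text{a harmonic function}.
\end{equation}

\begin{lemma}\label{L: remainder}
Let
\[
 G(y)=\int\left|\log\left|\frac{\lambda+iy-\zeta}{\lambda-iy-\zeta}\right|\right|d\nu(\zeta).
\]
Then $|e_\chi(\lambda+iy)|\le C_\chi(G(y)+y)$ for small $y$, and
\begin{equation}\label{F: G}
 \int_0^\infty G(y)\,\frac{dy}y\le\frac{\pi^2}2\,\nu(\C).
\end{equation}
\end{lemma}
\begin{proof}
Split $\nabla^2\chi$ on $D\cap\C_+$ into its positive and negative parts. By \eqref{F: remainder}, $e_\chi(z)$ is then a linear combination of two differences $U_f(z)-U_f(\bar z)$. So the first claim follows from \eqref{F: Riesz} and $\nu_f\le\nu$.

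The integrand of $G$ vanishes for real $\zeta$. If $\eta=|\Im\zeta|>0$, it is at most $\log\bigl|\frac{y+\eta}{y-\eta}\bigr|$. The integral of this function against $dy/y$ is $\pi^2/2$, whatever the value of $\eta$.
\end{proof}

\begin{thm}\label{T: main}
Under Assumption \ref{A} there is a set $\clE$ of finite logarithmic measure such that for all symmetric test functions $\chi$
\[
 \lim_{y\to0^+,\ y\notin\clE}I_\chi(\lambda+iy)=-\int\chi'(r)\xi(r)\,dr .
\]
The logarithmic means $\frac1{\log(1/\eta)}\int_\eta^{y_0}I_\chi(\lambda+iy)\,\frac{dy}y$, with $y_0$ small, have the same limit as $\eta\to0^+$, with no exceptional set.
\end{thm}
\begin{proof}
By a symmetric partition of unity we may assume that $\chi$ is supported in one disc $D$. By Lemma \ref{L: theta} and dominated convergence, $\int\chi'\theta\,dr$ is bounded and tends to $-\int\chi'\xi\,dr$. By Lemma \ref{L: remainder} and (L), $e_\chi(\lambda+iy)\to0$ outside a set of finite logarithmic measure which does not depend on $\chi$. Let $\clE$ be the union of these sets over the finitely many charts. The last claim holds because $e_\chi(\lambda+iy)$ is integrable against $dy/y$.
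\end{proof}

\section{Splitting of the resonance measure}\label{S: regular}
\subsection{Regular values of $\lambda$}
\begin{lemma}\label{L: L1}
Let $\lambda$ be regular, and fix a chart.
\begin{enumerate}
\item If $y_n\to0^+$ and $U(\lambda+iy_n)\to U(\lambda)$, then $u(\cdot,\lambda+iy_n)\to u(\cdot,\lambda)$ in $L^1(D)$.
\item $U(\lambda+iy)\to U(\lambda)$ as $y\to0^+$ outside a set of finite logarithmic measure.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $u_n=u(\cdot,\lambda+iy_n)$ and $u_0=u(\cdot,\lambda)\in L^1(D)$. The $u_n$ are uniformly bounded above, and $\limsup u_n\le u_0$. So $(u_n-u_0)^+\to0$ in $L^1(D)$ by dominated convergence. By assumption also $\int_D(u_n-u_0)\,dA\to0$, and the claim follows.

(2) Upper semicontinuity gives $\limsup U(\lambda+iy)\le U(\lambda)$. By \eqref{F: Riesz},
\[
 U(\lambda+iy)\ge U(\lambda)-\int\log^+\frac{|\zeta-\lambda|}{\bigl||\zeta-\lambda|-y\bigr|}\,d\nu(\zeta)-O(y).
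\]
For each $\zeta\ne\lambda$, the integral of the integrand against $dy/y$ is $\int_0^2\log\frac1{|1-x|}\,\frac{dx}x<\infty$. Now apply (L).
\end{proof}

The next theorem is the counterpart of the relations $N_\pm=\frac12\bigl(N\pm(N_+-N_-)\bigr)$, where $N$ is the algebraic multiplicity of a real resonance point. Convergence of measures is tested on $C_c(\clU)$.

\begin{thm}\label{T: split}
Let $\lambda$ be regular. Then the distribution $\xi'$ is a signed measure on $\clU\cap\R$, and $|\xi'|\le\rho_\lambda|_\R$. As $y\to0^+$ outside a set $\clE$ of finite logarithmic measure,
\[
 \rho^\pm_{\lambda+iy}\to\rho_\lambda^\pm+\tfrac12\bigl(\rho_\lambda|_\R\pm\xi'\bigr).
\]
\end{thm}
\begin{proof}
Add the exceptional sets of Lemma \ref{L: L1} to that of Theorem \ref{T: main}. Outside the resulting set $\clE$ we have $\rho_{\lambda+iy}\to\rho_\lambda$. Hence every sequence $y_n\to0$ outside $\clE$ has a subsequence along which $\rho^\pm_{\lambda+iy_n}$ converge, say to $\alpha^\pm$.

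These limits are carried by the closed half-planes, and their sum is $\rho_\lambda$. So $\alpha^\pm=\rho_\lambda^\pm+\beta^\pm$, where $\beta^\pm\ge0$ are carried by $\R$ and $\beta^++\beta^-=\rho_\lambda|_\R$. A symmetric test function has equal integrals against $\rho_\lambda^+$ and $\rho_\lambda^-$. Theorem \ref{T: main} therefore gives $\beta^+-\beta^-=\xi'$. This determines $\beta^\pm$ and proves all the claims.
\end{proof}

\begin{cor}\label{C: TRI}
If $H_a-\lambda$ and $H_b-\lambda$ are invertible, then \eqref{F: TRI} holds for all small $\delta>0$ outside a countable set.
\end{cor}
\begin{proof}
The number $\lambda$ is regular. For small $\delta$ the vertical sides of $Q_\delta$ contain no resonance points corresponding to $\lambda$. For all but countably many $\delta$ the horizontal sides are $\rho_\lambda$-null. By Theorem \ref{T: split} and the symmetry of $\rho_\lambda$, the limit in \eqref{F: TRI} is then $\xi'([a,b])$. Since $\xi$ is constant near $a$ and near $b$, this equals $\xi(b)-\xi(a)=\sflow(\lambda;a,b)$.
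\end{proof}

\subsection{Existence of the ordinary limit}
\begin{thm}\label{T: ordinary}
In Theorems \ref{T: main} and \ref{T: split} and in Corollary \ref{C: TRI} one can take $\clE=\varnothing$ in each of the following cases.
\begin{enumerate}
\item $\lambda$ lies outside a certain polar subset of $\Lambda$. All such $\lambda$ are regular.
\item $\clN=\BH$.
\item $H_a-\lambda$ is invertible and $\rho_\lambda$ is carried by $\R$.
\end{enumerate}
\end{thm}
\begin{proof}
It is enough to show in each chart that
\begin{equation}\label{F: L1loc}
 u(\cdot,\lambda+iy)\to u(\cdot,\lambda)\quad\text{in }L^1_{loc}(D),\qquad y\to0^+ .
\end{equation}
Indeed, then $\rho_{\lambda+iy}\to\rho_\lambda$. Also $e_\chi\to0$ by \eqref{F: remainder}, since $u(\cdot,\lambda)$ is even in $t$.

(1) Countably many discs $D'$ cover $\Lambda$, so it suffices to consider one chart. Outside a polar set of $\lambda$ we have $\int\log|\lambda-\Re\zeta|\,d\nu(\zeta)>-\infty$. Since $|\lambda+iy-\zeta|\ge|\lambda-\Re\zeta|$, dominated convergence in \eqref{F: Riesz} gives $U(\lambda+iy)\to U(\lambda)>-\infty$. Now apply Lemma \ref{L: L1}(1).

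(2) Write $\det m=(z-\lambda)^kf(s,z)$, with $f$ holomorphic and $f(\cdot,\lambda)\not\equiv0$. Then $\log|f|$ satisfies \eqref{F: symmetry}, and by (P) it satisfies \eqref{F: L1loc}. The term $k\log y$ affects neither $\rho_{\lambda+iy}$ nor $e_\chi$.

(3) Suppose that \eqref{F: L1loc} holds on some smaller disc in $D$ with real centre. By (P), every sequence $y_n\to0$ has a subsequence along which $u(\cdot,\lambda+iy_n)$ converges in $L^1_{loc}(D)$ to a subharmonic function $v\le u(\cdot,\lambda)$. In each half-disc $u(\cdot,\lambda)-v$ is superharmonic and non-negative, and it vanishes on an open set. So it is zero, and \eqref{F: L1loc} holds on $D$. The supposition is true in a chart containing $a$, by (D2). It passes from one chart to the next by Lemma \ref{L: charts}.
\end{proof}

By Proposition \ref{P: identify}, Corollary \ref{C: TRI} in case (2) contains \eqref{F: Az}. Case (3) covers straight lines with an invertible initial point and a bounded direction $V\ge0$.

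\section{On exceptional values of $\lambda$}\label{S: polar}
In this section $\clN$ is the crossed product of $L^\infty(\T)$, $\T=\R/\mathbb Z$, by an irrational rotation. This is the hyperfinite $\mathrm{II}_1$ factor. Let $Y$ be the unitary which implements the rotation. The following formula is known, see \cite{DS,De}; we include a short proof.

\begin{lemma}\label{L: shift}
For $f\in L^\infty(\T)$ we have $\ld(1-Y^{-1}f)=\max\bigl(0,\int\log|f|\bigr)$.
\end{lemma}
\begin{proof}
Let $S=Y^{-1}f$. The automorphisms $Y\mapsto\omega Y$, $|\omega|=1$, show that the subharmonic functions $\ld(1-wS)$ and $\ld(w-S)$ of $w$ are radial. Comparing $w=1$ with $w=0$ gives the inequality $\ge$. Taking the product over the $n$th roots of unity gives
\[
 n\ld(1-S)=\ld(1-S^n)\le\tfrac12\tau\log(2+2|S^n|^2).
\]
Here $|S^n|$ is a product of $n$ consecutive translates of $|f|$. Divide by $n$, and use Birkhoff's theorem and bounded convergence.
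\end{proof}

\begin{thm}\label{T: polar}
Let $X\subset\R$ be a bounded polar set. There are a self-adjoint $H_0$ affiliated with $\clN$ and a projection $V\in\clN$ such that for the path $H_0+rV$ every $\lambda\in\R$ is regular and
\[
 \xi'=\frac{dr}{2\pi(1+(r-\lambda)^2)},
\]
while $\rho_z=\frac12\delta_{z+i}$ for all $z=\lambda+i2^{-n}$ with $\lambda\in X$, $n\ge1$. Consequently, if $\lambda\in X$, and $\chi\ge0$ is supported in $|t|<1$ and is not zero on $\R$, then $I_\chi(\lambda+iy)$ has no limit as $y\to0^+$.
\end{thm}
\begin{proof}
Let $\sigma$ be a compactly supported probability measure on $\R$ whose logarithmic potential is $-\infty$ on $X$. Divide $\T$ into intervals $\T_n$ of length $2^{-n-1}$, $n\ge0$. Choose a bounded measurable function $\zeta\colon\T\to\C_+$ as follows. On $\T_0$ let $\zeta=i$. On $\T_n$, $n\ge1$, let $\Im\zeta=2^{-n}$, and let $\Re\zeta$ have distribution $\sigma$. Then $\eta=\Im\zeta$ has an integrable logarithm. In the algebra of affiliated operators put
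\[
 H_0=\eta^{1/2}\,i(1+Y)(1-Y)^{-1}\eta^{1/2}+\Re\zeta,\qquad V=1_{\T_0}.
\]
With $d=(\Re\zeta+sV-z)/\eta$ we have
\[
 H_s-z=\eta^{1/2}\bigl((d+i)-(d-i)Y\bigr)(1-Y)^{-1}\eta^{1/2}.
\]
Let $\Im z\ge0$ and $s\ne z+i$. Then $f=(d+i)/(d-i)=(\zeta+sV-z)/(\bar\zeta+sV-z)$ is bounded, and the middle factor equals $-(d-i)Y(1-Y^{-1}f)$. Since $\Delta(1-Y)=1$, Lemma \ref{L: shift} gives
\begin{equation}\label{F: max}
 \ld(H_s-z)=c(z)+\max\Bigl(\tfrac12\log|s-z-i|,\ \tfrac12\log|s-z+i|-g(z)\Bigr),
\end{equation}
where
\[
 c(z)=\int_{\T\setminus\T_0}\log|\bar\zeta-z|\in\R,\qquad g(z)=\int_{\T\setminus\T_0}\log\Bigl|\frac{\bar\zeta-z}{\zeta-z}\Bigr|\in[0,\infty].
\]
In particular every real $\lambda$ is regular. By Proposition \ref{P: identify}, $\rho_z$ is the Riesz measure of \eqref{F: max}. It is carried by the half-plane $t\ge\Im z$.

If $\lambda\in X$ and $z=\lambda+i2^{-n}$, then the integral over $\T_n$ makes $g(z)=\infty$. Hence $\rho_z=\frac12\delta_{z+i}$.

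On the other hand, \eqref{F: G} holds for any finite measure. So for every $\lambda$ we have $g(\lambda+iy)\to0$ outside a set of finite logarithmic measure. Along such $y$ the measure $\rho_{\lambda+iy}=\rho^+_{\lambda+iy}$ tends to the Riesz measure of $\frac12\max_\pm\log|s-\lambda\pm i|$. This is $dr/(2\pi(1+(r-\lambda)^2))$, and Theorem \ref{T: main} identifies it with $\xi'$.
\end{proof}

\section{A bounded counter-example with invertible end-points}\label{S: example}
In Theorem \ref{T: polar} the operator $H_0$ is unbounded, and no $H_r-\lambda$ is invertible. One might hope that the ordinary limit exists once these two features are excluded. It does not.

\begin{thm}\label{T: example}
The hyperfinite $\mathrm{II}_1$ factor contains self-adjoint elements $H_0$ and $V$ with the following properties. The path $H_r=H_0+rV$, $r\in[-5,5]$, has invertible end-points and zero spectral flow through $0$. There are $y_n\to0^+$ and $c>0$ such that
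\[
 \lim_{\delta\to0}\ \lim_{n\to\infty}\bigl(\rho^+_{iy_n}(Q_\delta)-\rho^-_{iy_n}(Q_\delta)\bigr)=-c,
\]
where $\delta$ avoids a countable set.
\end{thm}

We start from a path whose resonance points fill the boundaries of the half-disc
\[
 \Omega=\{|s|<1,\ t>0\}
\]
and of its mirror image $\Omega^*$. To this path we couple a sequence of blocks of small trace. The couplings do not change the determinant at $z=0$. At $z=iy_n$ the $n$th coupling lowers it by a fixed amount inside $\Omega$, but not inside $\Omega^*$.

\subsection{An interpolation lemma}
Let $s_0=i/2$. Let $\mu_1$ be the harmonic measure of $\Omega$ at $s_0$. Let $\mu_2$ be the harmonic measure at $\bar s_0$ of the exterior of $\Omega$ in the Riemann sphere. Put $\mu=\frac12(\mu_1+\mu_2)$.

A M\"obius map takes the two domains to sectors of openings $\pi/2$ and $3\pi/2$. Hence $\mu$ has support $\partial\Omega$, and it gives mass $O(\varrho^{1/2})$ to discs of radius $\varrho$. So there is a homeomorphism $w\colon\T\to\partial\Omega$ which takes Lebesgue measure to $\mu$, and
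\begin{equation}\label{F: separation}
 |w(x)-w(x')|\ge c_0\dist(x,x')^2
\end{equation}
with $c_0>0$. The same mass bound shows that the potentials of $\mu_1$ and $\mu_2$ are continuous on $\C$. Put
\[
 \Phi(s)=\int_\T\log|s-w(x)|\,dx,\qquad \Psi(s)=\tfrac12\log|(s-s_0)(s-\bar s_0)| .
\]
Then \emph{$\Phi-\Psi$ is constant on $\partial\Omega$}. Indeed, outside the closure of $\Omega$ the potential of $\mu_1$ is $\log|s-s_0|$. For $s\in\Omega$ the function $\zeta\mapsto\log|s-\zeta|-\log|s_0-\zeta|$ is harmonic in the exterior, including $\infty$. So in $\Omega$ the potential of $\mu_2$ is $\log|s-\bar s_0|$ plus a constant. Both identities extend to $\partial\Omega$ by continuity.

For $x\in\T$, an even integer $N$ and $\alpha\in\C^N$ put
\[
 w_j=w(x+j/N),\qquad F_\alpha(s)=\sum_{j=0}^{N-1}\frac{\alpha_j}{s-w_j}.
\]

\begin{lemma}\label{L: interpolation}
For every $\eps>0$ there is a smooth Jordan curve $\Gamma\subset\Omega$, surrounding the disc $|s-s_0|\le\frac14$, such that the following holds for all large even $N$ and all $x$. There is a linear map $\clL$, depending continuously on $x$, from the functions holomorphic on and inside $\Gamma$ to $\C^N$, with
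\[
 \|\clL h\|\le e^{\eps N}\max_\Gamma|h| .
\]
For $\alpha=\clL h$, the function $F_\alpha-h$ vanishes at $s_0$, and $F_\alpha$ vanishes at $\bar s_0$, both to order at least $N/2$.
\end{lemma}
\begin{proof}
We use the Hermite--Walsh interpolation formula \cite{Wal}. Let
\[
 p(s)=\prod_j(s-w_j),\quad q(s)=\bigl((s-s_0)(s-\bar s_0)\bigr)^{N/2},\quad I(s)=\frac1{2\pi i}\oint_\Gamma\frac{h(\zeta)p(\zeta)}{q(\zeta)}\,\frac{d\zeta}{\zeta-s}.
\]
The function
\[
 \frac1{2\pi i}\oint_\Gamma\frac{h(\zeta)p(\zeta)}{q(\zeta)}\,\frac{q(\zeta)-q(s)}{\zeta-s}\,d\zeta
\]
is a polynomial of degree less than $N$. It equals $hp-qI$ inside $\Gamma$ and $-qI$ outside. Its quotient by $p$ is therefore a function $F_\alpha$ with the required zeros, and
\[
 \alpha_j=-q(w_j)I(w_j)/p'(w_j).
\]

Let $\kappa$ be the value of $\Phi-\Psi$ on $\partial\Omega$. Choose $\Gamma$ so close to $\partial\Omega$ that $\Phi-\Psi\le\kappa+\eps/4$ on $\Gamma$. The Riemann sums $N^{-1}\log|p|$ converge to $\Phi$ uniformly on $\Gamma$ and in $x$. Hence $|p/q|\le e^{N(\kappa+\eps/2)}$ on $\Gamma$ for large $N$.

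Next, by \eqref{F: separation}, for $0<\varrho<1$
\[
 \log|w(x)-w(x')|\ge\log\max\bigl(|w(x)-w(x')|,\varrho\bigr)-\log^+\frac{\varrho}{c_0\dist(x,x')^2}.
\]
Apply this to each term of $N^{-1}\log|p'(w_j)|=N^{-1}\sum_{l\ne j}\log|w_j-w_l|$. The first function on the right is continuous on $\T^2$, so its Riemann sums converge uniformly, to integrals which are at least $\Phi(w_j)$. By monotonicity, the sums of the second function are at most $2\int_0^{1/2}\log^+(\varrho/c_0x^2)\,dx$, which is small for small $\varrho$. Thus $N^{-1}\log|p'(w_j)|\ge\Phi(w_j)-\eps/4$ for large $N$, uniformly in $j$ and $x$. That is, $|q(w_j)/p'(w_j)|\le e^{N(-\kappa+\eps/4)}$.

Together these bounds give $|\alpha_j|\le C_\Gamma e^{3\eps N/4}\max_\Gamma|h|$, and the lemma follows.
\end{proof}

\subsection{The blocks}
Let $J_k(s)$ be the symmetric tridiagonal $2k\times2k$ matrix with zero diagonal and off-diagonal entries $s,3,s,3,\dots,3,s$. Let $\sigma_k(s,z)$ be the $(1,1)$-entry of $(J_k(s)-z)^{-1}$.

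\begin{lemma}\label{L: block}\mbox{}
\begin{enumerate}
\item $\det J_k(s)=(-s^2)^k$, and $\sigma_k(s,0)=0$ for $s\ne0$.
\item Let $0<y\le\frac12$ and $y^2\ge42\cdot7^{-k}$. Then for $|s|\le1$
\[
 0\le\log|\det(J_k(s)-iy)|\le3k,\qquad\sigma_k(s,iy)=\frac i{y\,h_0(s)},
\]
where $h_0$ is holomorphic, $|h_0-1|\le\frac13$ and $h_0(\bar s)=\overline{h_0(s)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d_j=\det(J_j(s)-z)$, and let $d_j'$ be the minor obtained by deleting the first row and column. Then $\sigma_k=d_k'/d_k$, and
\[
 d_0=1,\quad d_1'=-z,\quad d_j=-zd_j'-s^2d_{j-1},\quad d_{j+1}'=-zd_j-9d_j' .
\]
For $z=0$ this gives (1). For $z=iy$ put $c_j=zd_j/d_j'$. The recurrences become
\[
 c_1=y^2+s^2,\qquad d_{j+1}'=-(c_j+9)d_j',\qquad c_{j+1}=y^2+\frac{s^2c_j}{c_j+9}.
\]
By induction $d_j'\ne0$ and $|c_j|\le\frac76y^2+7^{1-j}\le2$. Hence $|c_k-y^2|\le\frac16y^2+7^{1-k}\le\frac13y^2$, and we take $h_0=c_k/y^2$. Finally $|d_k|=|c_k|\prod_{j<k}|c_j+9|$, which lies between $\frac23y^27^{k-1}\ge1$ and $11^k\le e^{3k}$.
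\end{proof}

\subsection{Construction of the path}
Let $\clM$ be the algebra of $2\times2$ matrices over the crossed product of $L^\infty(\T)$ by the group of dyadic rotations. It is a hyperfinite $\mathrm{II}_1$ factor, acting on a Hilbert space $\clH_0$. We normalise its trace by $\tau(1)=2$.

For a power of two $N$, the rotations by multiples of $1/N$ give a subalgebra
\[
 \clM_N=L^\infty\bigl([0,1/N);M_{2N}(\C)\bigr),\qquad\ld(A)=\int_0^{1/N}\log|\det A(x)|\,dx .
\]
These subalgebras increase with $N$. In each of the four matrix entries, the function $w$ is represented by $\operatorname{diag}(w_0,\dots,w_{N-1})$. Put
\[
 M(s)=\begin{pmatrix}0&s-\bar w\\ s-w&0\end{pmatrix},\qquad\text{so that}\quad\ld(M(s))=\Phi(s)+\Phi(\bar s).
\]

Below we choose increasing powers of two $N_n$, integers $k_n$, and bounded Borel functions $\phi_n\colon[0,1/N_n)\to\C^{2N_n}$, with $\sum k_n/N_n<\infty$ and $\sum\|\phi_n\|_\infty^2\le1$. They define a path as follows.

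Let $e$ denote the first coordinate vector, in any dimension. Let $E_n=ee^*$ and $C_n=e\phi_n^*$, regarded as elements of $\clM_{N_n}$. Then $\tau(E_n)=1/N_n$ and $C_n^*C_n=\phi_n\phi_n^*$. On the space $\clH_0\oplus\bigoplus_n(E_n\clH_0\otimes\C^{2k_n})$ define
\[
 H_s=\begin{pmatrix}M(s)&C^*\\ C&J(s)\end{pmatrix},\qquad J(s)=\bigoplus_nE_n\otimes J_{k_n}(s),\qquad Cf=(C_nf\otimes e)_n .
\]
These operators belong to a corner $\clN$ of $\clM\otimes\mathcal B(\ell^2)$ of finite trace $2+\sum2k_n/N_n$. This corner is again the hyperfinite $\mathrm{II}_1$ factor. We have $H_s=H_0+sV$, where $H_0=H_0^*$, $\|H_0\|\le4$, and $V$ is a self-adjoint unitary with $\tau(V)=0$.

Put
\begin{align*}
 \gamma(s,z)&=\ld(J(s)-z)=\sum_jN_j^{-1}\log|\det(J_{k_j}(s)-z)|,\\
 W_n(s,z)&=M(s)-z-\sum_{j\le n}\sigma_{k_j}(s,z)\phi_j\phi_j^*,\qquad0\le n\le\infty .
\end{align*}
Suppose that $\gamma(s,z)$ is finite and that the series for $W_\infty(s,z)$ converges in norm. Then $J(s)-z$ is invertible in the algebra of log-integrable operators. The corresponding Schur complement of $H_s-z$ is $W_\infty$, since the total trace of the blocks with index greater than $n$ tends to zero. So by (D1)
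\begin{equation}\label{F: Schur}
 \ld(H_s-z)=\gamma(s,z)+\ld(W_\infty(s,z)).
\end{equation}
In particular, by Lemma \ref{L: block}(1), for $s\ne0$
\begin{equation}\label{F: u0}
 u_0(s):=\ld(H_s)=\Bigl(\sum_j2k_j/N_j\Bigr)\log|s|+\Phi(s)+\Phi(\bar s).
\end{equation}
Let $S$ be the closed disc $|s-s_0|\le\frac1{16}$.

\begin{prop}\label{P: drop}
The data can be chosen so that, for some $y_n\to0^+$, the functions $u_n(s)=\ld(H_s-iy_n)$ satisfy
\[
 \limsup u_n\le u_0-\tfrac12\ \text{ on }S,\qquad u_n(\bar s_0)\to u_0(\bar s_0).
\]
\end{prop}
\begin{proof}
(A) \emph{Choice of $\phi_n$.} Assume that the data with indices less than $n$ have been chosen. Let $\eps=2^{-n}/20$, and take $\Gamma$ from Lemma \ref{L: interpolation}. For a large power of two $N$ put
\[
 y=e^{-3\eps N},\qquad k=\lceil4\eps N\rceil .
\]
These numbers will be $N_n$, $y_n$ and $k_n$. Since $4\log7>6$, Lemma \ref{L: block}(2) applies for large $N$ and provides a function $h_0$. In (A) and (B), $o(1)$ refers to $N\to\infty$ and is uniform in $x$ and $s$.

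Let $\Sigma$ be the closed region bounded by $\Gamma$, together with the point $\bar s_0$. Near $\Sigma$ the operator $M(s)$ is invertible. The functions $\sigma_{k_j}$, $j<n$, are holomorphic near $\Sigma\times\{0\}$ and vanish for $z=0$. Hence on $\Sigma$
\begin{equation}\label{F: Z}
 W_{n-1}(s,iy)^{-1}=M(s)^{-1}+yZ(s),\qquad\ld(W_{n-1}(s,iy))=\ld(M(s))+o(1),
\end{equation}
where $Z$ is holomorphic and $\|Z\|\le A$, with $A$ independent of $N$.

Regard these operators as elements of $\clM_N$, and fix $x\in[0,1/N)$. For $\alpha\in\C^N$ let $\psi_\alpha=(1,\dots,1,\alpha_0,\dots,\alpha_{N-1})\in\C^{2N}$. Then
\[
 \psi_\alpha^*M(s)^{-1}\psi_\alpha=F_\alpha(s)+\overline{F_\alpha(\bar s)}.
\]
Put
\[
 h_\alpha(s)=-ih_0(s)-y\,\psi_\alpha^*Z(s)\psi_\alpha .
\]
On the ball $\|\alpha\|\le2e^{\eps N}$ we have $\|\psi_\alpha\|\le3e^{\eps N}$. So the last term of $h_\alpha$ is at most $9Ae^{-\eps N}$, and its Lipschitz constant in $\alpha$ is at most $6Ae^{-2\eps N}$. Since $|h_0|\le\frac43$, for large $N$ the map $\alpha\mapsto\clL h_\alpha$ is a contraction of this ball into itself. Let $\alpha$ be its fixed point. As a limit of iterates, it is a Borel function of $x$. We put $\phi_n=\sqrt y\,\psi_\alpha$. Then
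\begin{equation}\label{F: phi}
 \|\phi_n\|_\infty^2\le9e^{-\eps N}.
\end{equation}

(B) \emph{The determinant of $W_n$.} For each $x$, the matrix $W_n(s,iy)$ is a rank one perturbation of $W_{n-1}(s,iy)$. The quotient of their determinants is
\[
 \beta(s)=1-\sigma_k(s,iy)\,\phi_n^*W_{n-1}(s,iy)^{-1}\phi_n=-\frac i{h_0(s)}\Bigl(F_\alpha(s)-h_\alpha(s)+\overline{F_\alpha(\bar s)}\Bigr).
\]
The first expression shows that $|\beta|\le e^{3\eps N}$ on $\Sigma$ for large $N$. The second shows, by Lemma \ref{L: interpolation}, that $\beta$ vanishes at $s_0$ to order at least $N/2$. The Schwarz lemma in the disc $|s-s_0|\le\frac14$ gives
\[
 N^{-1}\log|\beta|\le3\eps-\log2<-0.6\quad\text{on }S.
\]
At the point $\bar s_0$ we have $F_\alpha(\bar s_0)=0$ and
\[
 -h_\alpha(\bar s_0)=ih_0(\bar s_0)+o(1),\qquad\overline{F_\alpha(s_0)}=\overline{h_\alpha(s_0)}=ih_0(\bar s_0)+o(1).
\]
Hence $\beta(\bar s_0)=2+o(1)$, and so $W_n(\bar s_0,iy)$ is invertible. Integrate $\log|\beta|$ over $x\in[0,1/N)$ and use \eqref{F: Z}. For large $N=N_n$ we obtain
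\begin{equation}\label{F: step}
\begin{gathered}
 \ld(W_n(s,iy_n))<\ld(M(s))-\tfrac12\quad\text{for }s\in S,\\
 \bigl|\ld(W_n(\bar s_0,iy_n))-\ld(M(\bar s_0))\bigr|<\tfrac1n .
\end{gathered}
\end{equation}
Once $N_n$ is fixed, (D2) and the compactness of $S$ give $\eta_n>0$ such that \eqref{F: step} survives every perturbation of $W_n(s,iy_n)$ of norm at most $\eta_n$.

(C) \emph{Further conditions on $N_n$.} We take $N_n$ so large that, in addition,
\begin{itemize}
\item $k_n/N_n\le2^{-n}$ and $y_n\le y_{n-1}/2$, where $y_0=1$;
\item $\|\phi_n\|_\infty^2\le2^{-n}\min(1,y_1\eta_1,\dots,y_{n-1}\eta_{n-1})$, which is possible by \eqref{F: phi};
\item on $S\cup\{\bar s_0\}$, the sums of the first $n-1$ terms of $\gamma(s,iy_n)$ and of $\gamma(s,0)$ differ by less than $1/n$.
\end{itemize}
This completes the induction.

(D) \emph{Passage to the limit.} For $j\ge n$ we have $y_n\ge y_j$, so Lemma \ref{L: block}(2) applies to $k_j$ and $y_n$. This has two consequences on $S\cup\{\bar s_0\}$.

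First, the terms of $\gamma(s,iy_n)$ with $j\ge n$ are bounded by $3k_j/N_j$. Hence $\gamma(s,iy_n)$ is finite and tends to $\gamma(s,0)$.

Second, $|\sigma_{k_j}(s,iy_n)|\le3/(2y_n)$, and so $\|W_\infty(s,iy_n)-W_n(s,iy_n)\|\le\eta_n$. Thus \eqref{F: step} holds with $W_\infty$ in place of $W_n$.

The proposition now follows from \eqref{F: Schur} and \eqref{F: u0}.
\end{proof}

\subsection{Proof of Theorem \ref{T: example}}
Deform $H_0$ to $xH_0$, $0\le x\le1$. The operators $xH_0\pm5V$ remain invertible. Since $\tau(V)=0$, the positive spectral projections of $H_5$ and $H_{-5}$ have equal traces. By \eqref{F: segment} the spectral flow is zero.

By Proposition \ref{P: identify}, $\rho_{iy}$ is the Brown measure of $-V(H_0-iy)$, which we regard as a measure on all of $\C$. For $0\le y\le\frac12$ it has mass $\tau(1)$ and is carried by the disc $|s|\le\frac92$. For $y>0$ the operator $-V(xH_0-iy)$ has no real spectrum. So the traces of its Riesz idempotents for $\C_\pm$ do not depend on $x$. At $x=0$ the operator is $iyV$, and (D4) gives
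\begin{equation}\label{F: balance}
 \rho_{iy}(\C_+)=\rho_{iy}(\C_-).
\end{equation}

By (P) we may pass to a subsequence such that $u_n\to v$ in $L^1_{loc}(\C)$. Then $\rho_{iy_n}$ converges to the Riesz measure $\rho_\infty$ of $v$, which has the same mass as $\rho_0$. By (D2) and (P), the function $g=u_0-v$ is non-negative. By \eqref{F: u0} it is superharmonic in each of the domains $\Omega$, $\Omega^*$ and $\{|s|>1\}$.

The function $g$ vanishes for $|s|>5$, where $H_s$ is invertible. By Proposition \ref{P: drop} and (P), it vanishes at $\bar s_0$, and it is at least $\frac12$ almost everywhere on $S$. By the minimum principle,
\[
 g=0\ \text{ in }\Omega^*\cup\{|s|>1\},\qquad g>0\ \text{ in }\Omega .
\]
Again by the minimum principle, on $\Omega\setminus S$ the function $g$ dominates a positive multiple of the Green function of $\Omega$ with pole at $s_0$. By Hopf's lemma there is $c_1>0$ such that $g(r+it)\ge c_1t$ for $|r|\le\frac12$ and small $t>0$.

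Let $\hat g(t)=\int_\R g(r+it)\,dr$. As a distribution, $\hat g''$ is the image of $2\pi(\rho_0-\rho_\infty)$ under $s\mapsto t$. So $\hat g$ agrees almost everywhere with a continuous function whose derivative has bounded variation and jumps by $2\pi(\rho_0(\R)-\rho_\infty(\R))$ at $0$. This function vanishes for $t<0$ and is at least $c_1t$ for small $t>0$. Therefore
\[
 c:=\rho_0(\R)-\rho_\infty(\R)>0 .
\]
Since $g=0$ almost everywhere in $\C_-$, we have $\rho_\infty(\C_-)=\rho_0(\C_-)=\rho_0(\C_+)$. The total masses of $\rho_\infty$ and $\rho_0$ are equal, so
\[
 \rho_\infty(\C_+)-\rho_\infty(\C_-)=c .
\]
Finally, by \eqref{F: balance},
\[
 \rho^+_{iy_n}(Q_\delta)-\rho^-_{iy_n}(Q_\delta)=\rho_{iy_n}\{t<-\delta\}-\rho_{iy_n}\{t>\delta\}.
\]
For all but countably many $\delta$ the right hand side tends to $\rho_\infty\{t<-\delta\}-\rho_\infty\{t>\delta\}$. As $\delta\to0$ this tends to $-c$. \qed

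\end{document}
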